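\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{note}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathbb{C}\mathcal{N}}
\newcommand{\dleq}{\mathrel{\dot\leq}}
\newcommand{\dgeq}{\mathrel{\dot\geq}}
\newcommand{\Pout}{P_{\mathrm{out}}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short proof of minimum-delay optimality for five dynamic and
non-dynamic cooperative diversity strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elia and Kumar that five
half-duplex relaying strategies share the optimal diversity-multiplexing
gain (D-MG) tradeoff $(n-1)(1-2r)^++(1-r)$, and reach it with minimum
delay. For each strategy, a single elementary inequality bounds both the
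outage probability and the error probability of a short random code. The
proof needs no division algebras, approximate universality, eigenvalue
densities or optimization over fading exponents.

The minimum delays are $2n-1$ for the non-dynamic strategies and $4(n-1)$
for the dynamic ones. We also construct explicit codes of these lengths,
using only Eisenstein's criterion and arithmetic modulo $5$.
\end{abstract}

\section{Introduction}
A terminal with one antenna can gain spatial diversity by having its
neighbours relay its message. Elia and Kumar \cite[Theorem~4]{EK} compared
five ways of doing so in a network of $n+1$ terminals. They concluded that
all five have the D-MG tradeoff
\begin{equation}\label{eq:d}
d(r)=(n-1)(1-2r)^++(1-r),
\end{equation}
and that it is reached with minimum delay.

The existing short-delay proofs have three parts. One computes the outage
exponent, builds an algebraic code, and shows that this code fails only in
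outage. We replace the three by one estimate. The ratio of the codebook
size to the channel determinant controls both outage and random coding. A
suitable power of this ratio is bounded by $\mathrm{SNR}^{-d(r)}$ times a
fixed random variable, and the same variable serves for all five
strategies.

\subsection{Plan of the paper}
The rest of this section fixes the model, reviews earlier work and proves
two lemmas. Sections~\ref{sec:sdaf}--\ref{sec:dyn} show that each strategy
attains \eqref{eq:d}. Section~\ref{sec:compare} states the main result,
Theorem~\ref{thm:main}, whose converse parts are proved in
Appendices~\ref{app:conv} and~\ref{app:delay}.
Appendix~\ref{app:explicit} gives the explicit codes and is not needed for
Theorem~\ref{thm:main}.

\subsection{The network}
A source $S$ sends to a destination $D$ with the help of $N=n-1\geq1$
half-duplex relays $R_2,\dots,R_n$. Every node has one antenna. The fading
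is $h_1$ from $S$ to $D$, $g_i$ from $S$ to $R_i$, and $h_i$ from $R_i$ to
$D$. These coefficients are independent $\CN(0,1)$ variables, constant over
a block. The destination knows all of them, the source knows none, and
$R_i$ knows at most $g_i$. All noise samples are independent $\CN(0,1)$.

The SNR is $\rho\to\infty$, and a node may spend average energy $\rho$ per
slot. A block of $T$ slots carries one of $M=\rho^{Tr}$ equally likely
messages, where $0<r<1$. We ignore rounding to integers, which changes only
constants. The letters $c,C$ denote positive constants that depend only on
$n$. The symbols $\doteq,\dleq,\dgeq$ compare exponents of $\rho$
\cite{ZT}, and $\rho^{-\infty}$ is a quantity that decays faster than every
power of $\rho$. With
\[
s=(2n-1)r,
\]
we have $d(r)=n-s$ for $r\leq\frac12$ and $d(r)=1-r$ for $r\geq\frac12$.

\subsection{The strategies and the existing proofs}
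\subsubsection{Non-dynamic strategies}
These go back to \cite{LW,LTW,JH}, and we use the timing of \cite{EK}. The
source broadcasts for $n$ slots. It is then silent while the relays
transmit for $N$ slots. In a longer block, both phases are lengthened by
the same factor. Depending on $r$, the network may instead switch the
relays off and transmit directly.

In selection-decode-and-forward (ND-SDAF), the relays whose link from $S$
is not in outage decode and re-encode the message. The others stay silent.
In receive-and-forward (ND-RAF) and amplify-and-forward (ND-AAF), $R_i$
multiplies what it heard in slot $i$ by a gain $b_i$, and sends the result
in slot $n+i-1$.

\subsubsection{Dynamic strategies}
In D-RAF and D-AAF \cite{NBK,AES}, a block consists of frames of $2N$
slots, and the source transmits in every slot. In each frame $R_i$
multiplies what it heard in slot $2i-3$ by $b_i$, and sends the result in
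slot $2i-2$.\footnote{This is the schedule of \cite{AES}. It gives the
block-diagonal channel analysed in \cite[Appendix~C]{EK}. The listening
times printed in \cite[Theorem~3]{EK} differ from it.}

Receive-and-forward means $b_i=1$, as in \cite{EK}, so the relay's power
follows $|g_i|^2$. In amplify-and-forward, $b_i$ may depend on $g_i$,
subject to $b_i^2\leq\rho/(1+\rho|g_i|^2)$. Our converses allow all these
gains. For achievability, and in evaluating outage, we take any gain with
\begin{equation}\label{eq:gain}
(1+|g_i|^2)^{-1}\leq b_i^2\leq1 .
\end{equation}
The upper end is receive-and-forward. The lower end is an admissible
amplify-and-forward gain for $\rho\geq1$.

\subsubsection{Earlier proofs}
Azarian, El Gamal and Schniter \cite{AES} obtained \eqref{eq:d} for the
dynamic strategies with long Gaussian codes. Yang and Belfiore \cite{YB}
reached it with length $4N$, using algebraic codes with non-vanishing
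determinant. The codes of \cite{EK} come from cyclic division algebras and
rely on approximate universality \cite{TV}.

Elia, Vinodh, Anand and Kumar \cite{EVAK} later treated general phase
lengths. Among other results, they proved the ND-AAF case with the minimum
delay $2n-1$, using a linear program and a number-field code. Sreeram,
Birenjith and Kumar \cite{SBK} shortened the outage calculation for the
forwarding strategies, and again used division algebras for the codes.
These papers together are the simplest earlier route that we know.

Our tools are classical. Fractional powers of a union bound and expurgation
are Gallager's \cite{Gal}, and Zheng and Tse \cite{ZT} used short random
codes on the point-to-point channel. Splitting the dynamic channel into a
direct part and a relayed part is an idea of \cite{YB,SBK}. What we add is
the pointwise bounds \eqref{eq:sdaf}, \eqref{eq:raf} and \eqref{eq:dyn},
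which show that random codes already suffice at the minimum delay. We also
have not seen the one-frame converse, Proposition~\ref{prop:delay}(b),
elsewhere.

\subsection{Preliminaries on outage and random coding}
Fix the fading and scale each slot so that its noise has unit variance.
Provided that the decoding relays, if any, are correct, $D$ observes
\[
y=Hx+w,\qquad w\sim\CN(0,I),
\]
where the codeword $x\in\mathbb{C}^K$ lists all coded symbols of the block.
Put
\[
\Delta=\det(I+\rho H^\dag H),\qquad \phi=\min\{1,M/\Delta\}.
\]
Since $\log\Delta$ is the mutual information for a white Gaussian input,
the outage probability is $\Pout=P(\Delta\leq M)$. Clearly
\begin{equation}\label{eq:tau}
\Pout\leq\E\phi,\qquad \phi\leq(M/\Delta)^\tau\quad(0\leq\tau\leq1).
\end{equation}

\begin{defn}
A strategy \emph{attains $d(r)$ with delay $T$} if
$\Pout\dleq\rho^{-d(r)}$ and there are codes of length $T$ whose error
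probability satisfies $P_e\dleq\rho^{-d(r)}$.
\end{defn}

\begin{lem}\label{lem:code}
Let $1\leq p\leq K$. There is a code of $M$ words, with all symbols
satisfying $|x_j|^2\leq\rho$, that has $P_e\leq C\,\E\phi$ on the channel
$y=Hx+w$. Moreover, any two of its words are at squared distance at least
$\rho(8M)^{-1/p}$ on their first $p$ coordinates. Here $C$ depends only on
$K$.
\end{lem}
\begin{IEEEproof}
Draw $2M$ words with independent entries, uniform on the disc
$|z|^2\leq\rho$. This density is at most $e$ times the $\CN(0,\rho)$
density. So for a given $H$, the mean pairwise error probability is at most
\[
\E\, e^{-\|H(x-x')\|^2/4}\leq
\frac{e^{2K}}{\det(I+\frac{\rho}{2}H^\dag H)}\leq\frac{C}{\Delta}.
\]
Let $e_m$ be the maximum-likelihood error probability of word $m$, averaged
over fading and noise, with ties counted as errors. By the union bound, its
mean $\bar e$ over the draw is at most $C\,\E\phi$.

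Delete word $m$ if $e_m>4\bar e$, or if another word lies within squared
distance $\rho(8M)^{-1/p}$ of it on the first $p$ coordinates. The first
event has probability at most $\frac14$ by Markov's inequality. The second
has probability at most $2M/(8M)=\frac14$. Hence some draw leaves at least
$M$ words, and we keep $M$ of them. Deleting words does not increase the
error probability of those that remain.
\end{IEEEproof}

The random variable that serves for all strategies is
\[
W=|h_1|^{-2}\prod_{i=2}^n(1+|g_i|^{-2})(1+|h_i|^{-2})(1+|h_i|^2).
\]

\begin{lem}\label{lem:moment}
Suppose that $\phi\leq\mu\rho^{-d}W$ for almost every fading state, where
$\mu\doteq1$ is not random. Then $\E\phi\dleq\rho^{-d}$.
\end{lem}
\begin{IEEEproof}
Let $0<\beta<1$. A $\CN(0,1)$ variable $z$ has $\E|z|^{-2\beta}<\infty$, so
$\E W^\beta<\infty$ by independence. Since $\phi\leq1$,
\[
\E\phi\leq\E\phi^\beta\leq\mu^\beta\rho^{-\beta d}\,\E W^\beta .
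\]
Now let $\beta\to1$.
\end{IEEEproof}

It therefore remains to bound $\phi$ by about $\rho^{-d(r)}W$. For direct
transmission with $T=1$,
\[
\phi\leq\frac{\rho^r}{1+\rho|h_1|^2}\leq\rho^{r-1}W .
\]
This settles the non-dynamic strategies for $r\geq\frac12$.

\section{Optimality for Non-Dynamic
Selection-Decode-and-Forward}\label{sec:sdaf}
A codeword consists of $n$ symbols for the source, followed by $N$ symbols
for each relay. The active relays send their $N$ symbols simultaneously in
the second phase. Here $M=\rho^s$, and the set of active relays is
\[
\cD=\{i:\ 1+\rho|g_i|^2>\lambda M^{1/n}\}.
\]
Outage is defined with $\lambda=1$. For coding we use the margin
$\lambda=(\log\rho)^2\doteq1$. A margin is also used in
\cite[Section~VI]{EK}.

\begin{thm}\label{thm:sdaf}
For $r<\frac12$, ND-SDAF attains $d(r)$ with delay $2n-1$.
\end{thm}
\begin{IEEEproof}
Let $k=|\cD|$ and $\tau=(k+1)/n\leq1$. We have
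\[
\Delta=(1+\rho|h_1|^2)^n\Bigl(1+\rho\sum_{i\in\cD}|h_i|^2\Bigr)^{N}.
\]
Since $n\tau\geq1$ and $N\tau\geq k$,
\begin{equation}\label{eq:dftau}
\Delta^\tau\geq\rho|h_1|^2\prod_{i\in\cD}\rho|h_i|^2 .
\end{equation}
By \eqref{eq:tau}, it follows that
\[
\phi\leq\rho^{(k+1)(s/n-1)}\,|h_1|^{-2}\prod_{i\in\cD}|h_i|^{-2}.
\]
Each of the $N-k$ silent relays satisfies
$1\leq\lambda\rho^{s/n-1}|g_i|^{-2}$. Multiplying these inequalities gives
\begin{equation}\label{eq:sdaf}
\phi\leq\lambda^N\rho^{s-n}W .
\end{equation}
Now apply Lemma~\ref{lem:moment}, and Lemma~\ref{lem:code} with $p=n$.

It remains to check that the active relays decode correctly. At such a
relay, the received words are at squared distance at least
$|g_i|^2\rho(8M)^{-1/n}\geq(\lambda-1)/8$. So it errs with probability at
most $Me^{-(\lambda-1)/32}=\rho^{-\infty}$.
\end{IEEEproof}

\begin{note}
For $n\geq3$, the relay code of \cite[Theorem~1]{EK} does have to be
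changed. There each active relay sends one symbol in a slot of its own.
Take $0<s'<s\leq n-2$. Suppose that $R_n$ is silent, that
$|h_1|^2\leq1/\rho$, and that $|h_i|^2\leq\rho^{s'/(n-2)-1}$ for
$2\leq i<n$. Then $D$ receives at most $s'\log\rho+O(1)$ units of
information. This event has exponent $(1-s/n)+1+(n-2-s')$. Letting
$s'\to s$, that code has diversity at most $n-s-s/n<d(r)$.
\end{note}

\section{Optimality for Non-Dynamic Receive-and-Forward and
Amplify-and-Forward}\label{sec:raf}
When $R_i$ forwards a symbol, the noise at $D$ has variance $1/\kappa_i$
and the effective power gain is $a_i$, where
\[
\kappa_i=\frac1{1+b_i^2|h_i|^2},\qquad a_i=\kappa_i\,b_i^2|g_ih_i|^2 .
\]
From \eqref{eq:gain} we get
\begin{equation}\label{eq:a}
\begin{aligned}
a_i^{-1}&=|g_i|^{-2}\bigl(1+b_i^{-2}|h_i|^{-2}\bigr)\\
&\leq(1+|g_i|^{-2})(1+|h_i|^{-2}),\\
\kappa_i^{-1}&\leq1+|h_i|^2 .
\end{aligned}
\end{equation}

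\begin{thm}\label{thm:raf}
For $r<\frac12$, ND-RAF and ND-AAF attain $d(r)$ with delay $2n-1$.
\end{thm}
\begin{IEEEproof}
Every slot involves only one source symbol, so
\[
H^\dag H=\diag\bigl(|h_1|^2,\ |h_1|^2+a_2,\ \dots,\ |h_1|^2+a_n\bigr).
\]
Hence $\Delta\geq\rho^n|h_1|^2\prod_i a_i$. With $M=\rho^s$ and
\eqref{eq:a},
\begin{equation}\label{eq:raf}
\phi\leq\rho^{s-n}W .
\end{equation}
Apply Lemmas~\ref{lem:code} and~\ref{lem:moment}.
\end{IEEEproof}

\section{Optimality for the Dynamic Strategies}\label{sec:dyn}
The two slots of a frame that involve $R_i$ form the channel
\[
H_i=\begin{bmatrix}h_1&0\\
\sqrt{\kappa_i}\,b_ig_ih_i&\sqrt{\kappa_i}\,h_1\end{bmatrix}.
\]
Its determinant $\Delta_i=\det(I+\rho H_i^\dag H_i)$ is
\begin{equation}\label{eq:Di}
\Delta_i=(1+\rho|h_1|^2)(1+\rho\kappa_i|h_1|^2)+\rho a_i .
\end{equation}

\begin{thm}\label{thm:dyn}
For every $r$, D-RAF and D-AAF attain $d(r)$ with delay $4N$.
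\end{thm}
\begin{IEEEproof}
Use two frames, so that $M=\rho^{4Nr}$ and $\Delta=\prod_i\Delta_i^2$. The
bounds $\Delta_i\geq\rho^2\kappa_i|h_1|^4$ and $\Delta_i\geq\rho a_i$ give,
respectively,
\begin{align*}
(M/\Delta)^{1/(4N)}&\leq\rho^{-(1-r)}\,|h_1|^{-2}\prod_i\kappa_i^{-1},\\
(M/\Delta)^{1/2}&\leq\rho^{-N(1-2r)}\prod_i a_i^{-1}.
\end{align*}
If $r\geq\frac12$, use the first line. If $r<\frac12$, use the product of
the two lines, which \eqref{eq:tau} allows because
$\frac1{4N}+\frac12\leq1$. In both cases \eqref{eq:a} gives
\begin{equation}\label{eq:dyn}
\phi\leq\rho^{-d(r)}W .
\end{equation}
Apply Lemmas~\ref{lem:code} and~\ref{lem:moment}.
\end{IEEEproof}

\section{Comparing the Five Strategies}\label{sec:compare}
Neither the diversity nor the delays found above can be improved.

\begin{prop}\label{prop:conv}
Each of the five strategies has $\Pout\dgeq\rho^{-d(r)}$. Its codes,
whatever their length, have $P_e\dgeq\rho^{-d(r)}$.
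\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

\begin{prop}\label{prop:delay}
(a) Consider any scheme with $p$ broadcast slots followed by $q$ slots in
which only the relays transmit. If it has diversity at least $d(r)$ for
some $r<N/(2n-1)$, then $2n-1$ divides $p+q$.

(b) For $r<\frac13$, every dynamic code of one frame has diversity less
than $d(r)$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:delay}.
\end{IEEEproof}

Theorems~\ref{thm:sdaf}--\ref{thm:dyn} and these two propositions prove the
main theorem of \cite{EK}, with the minimum delays identified.

\begin{thm}\label{thm:main}
Consider $n+1\geq3$ single-antenna half-duplex terminals in Rayleigh
fading. Each of ND-SDAF, ND-RAF, ND-AAF, D-RAF and D-AAF has
$\Pout\doteq\rho^{-d(r)}$ and optimal D-MG tradeoff
\[
d(r)=(n-1)(1-2r)^++(1-r).
\]
The non-dynamic strategies attain it with delay $2n-1$ for $r<\frac12$, and
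with delay $1$ for $r\geq\frac12$. The dynamic strategies attain it with
delay $4(n-1)$. No shorter blocks attain the whole curve.
\end{thm}

The theorem concerns these five strategies. Other protocols, such as
decode-and-forward with rate-dependent phase lengths, do better at some
rates \cite{EVAK}.

As in \cite{EK}, the codes can also be written down.

\begin{thm}\label{thm:explicit}
For every $n$ and each of the five strategies, explicit QAM-based codes
attain $d(r)$ with the delays of Theorem~\ref{thm:main}. For the four
forwarding strategies these codes are approximately universal: for every
fading law and every $\epsilon>0$,
\begin{equation}\label{eq:au}
P_e\leq P(\Delta<\rho^\epsilon M)+\rho^{-\infty}.
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:explicit}.
\end{IEEEproof}

\begin{note}
Suppose that the coefficients are i.i.d., have all moments finite, and
satisfy $P(|h_1|^2\leq u)=u^{\alpha+o(1)}$ as $u\to0$, with $\alpha>0$.
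Then $\E W^\beta<\infty$ for $\beta<\alpha$. Lengthening the blocks by the
factor $L=\lceil\alpha\rceil$ replaces $\phi$ by $\phi^L\leq\phi^\beta$, so
our proofs give diversity $\alpha\,d(r)$. The exponents in
Appendix~\ref{app:conv} are also multiplied by $\alpha$. All five
strategies therefore have tradeoff $\alpha\,d(r)$, the curve stated for
ND-SDAF in \cite[Appendix~A]{EK}. We claim minimum delay, and optimality of
the explicit ND-SDAF code, only for Rayleigh fading.
\end{note}

\section{Conclusion}
The five strategies share one tradeoff because they all satisfy
$\phi\leq\rho^{-d(r)+o(1)}W$. They differ in the power of $M/\Delta$ that
reveals this. For $r<\frac12$ the power is
\begin{itemize}
\item $(k+1)/n$ for ND-SDAF with $k$ active relays;
\item $1$ for ND-RAF and ND-AAF;
\item $\frac12+\frac1{4N}$ for D-RAF and D-AAF over two frames.
\end{itemize}
Random coding succeeds as soon as this power is at most $1$, and that
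already happens at the minimum delay.

\appendices
\section{Proof of Proposition~\ref{prop:conv}}\label{app:conv}
Fix $0<t<r$. Call a set of fading states \emph{bad} if, on it, the mutual
information between the message and the output of $D$ is at most
$Tt\log\rho+O(T)$. On a bad set, Fano's inequality gives an error
probability of at least $1-t/r-o(1)$, uniformly in $T$. So a bad set of
probability $\doteq\rho^{-\eta}$ limits the diversity to $\eta$. We exhibit
such sets and then let $t\to r$.

\subsection{Non-dynamic strategies}
For direct transmission, the set $|h_1|^2\leq\rho^{t-1}$ is bad. The
diversity is thus at most $1-r$.

Now allow any phase lengths $p+q=T$ and any relay processing. Everything
that $D$ learns passes through the $p$ first-phase observations of $D$ and
the relays. The information is therefore at most
\[
p\log\Bigl(1+\frac{T\rho}{p}\Bigl(|h_1|^2+\sum_i|g_i|^2\Bigr)\Bigr).
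\]
So the set on which $|h_1|^2$ and all $|g_i|^2$ are at most
$\rho^{-(1-Tt/p)^+}$ is bad, and
\begin{equation}\label{eq:cut1}
\text{diversity}\leq n(1-Tr/p)^+ .
\end{equation}
For $p/T=n/(2n-1)$ this bound is $(n-s)^+$. The larger of $(n-s)^+$ and
$1-r$ is $d(r)$.

For large $\rho$ these sets are also in outage. Indeed, in the cooperative
case with $T=2n-1$ we have $\Delta=O(\rho^{Tt})$ on the set, because no
ND-SDAF relay is active there, and because $a_i\leq|g_i|^2$ for a
forwarding relay.

\subsection{Dynamic strategies}
Consider the set on which $|h_1|^2\leq\rho^{t-1}$ and all
$|g_i|^2\leq\rho^{-(1-2t)^+}$. Its probability is $\doteq\rho^{-d(t)}$. For
any gain we have $\kappa_i\leq1$ and $a_i\leq|g_i|^2$, so \eqref{eq:Di}
gives $\Delta_i=O(\rho^{2t})$ on this set. It is therefore in outage for
large $\rho$.

By concavity of $\log\det$, a code of $L$ frames conveys at most
\[
L\sum_i\log\det(I+2N\rho H_i^\dag H_i)\leq Tt\log\rho+O(T).
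\]
So the set is also bad. \hfill$\Box$

\section{Proof of Proposition~\ref{prop:delay}}\label{app:delay}
\subsection{Two-phase schemes}
We follow the divisibility argument given for amplify-and-forward in
\cite{EVAK}. Since $d(r)>1$, both $p$ and $q$ are positive. Let $T=p+q$,
and consider the set on which
\[
|h_1|^2\leq1/\rho,\qquad|g_i|\leq1,\qquad|h_i|^2\leq\rho^{-(1-Tt/q)^+}
\]
for all $i\geq2$. On it, the signal energy at $D$ is $O(1)$ in the first
phase and $O(\rho^{Tt/q})$ in the second. The set is thus bad, and
\begin{equation}\label{eq:cut2}
\text{diversity}\leq1+N(1-Tr/q)^+ .
\end{equation}
The diversity is assumed to be at least $n-s>1$. So \eqref{eq:cut1} forces
$p\geq nT/(2n-1)$, and \eqref{eq:cut2} forces $q\geq NT/(2n-1)$. These
bounds add up to $T$, so both are equalities. Since $n$ and $2n-1$ are
coprime, $2n-1$ divides $T$.

\subsection{One dynamic frame}
Here $M=\rho^{2Nr}$. Put $\delta=\rho M^{-1/N}=\rho^{1-2r}$. At least half
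of the codewords have energy $O(\rho)$. Their odd-slot symbols lie in a
ball of $\mathbb{C}^N$ that can be covered by at most $M/4$ cubes of
squared diameter $O(\delta)$. Pair these words within the cubes. At least
$M/4$ words are paired.

Reveal to $D$ the pair of the transmitted word, and the relay noises.
Condition on any $g_2,\dots,g_n$ with all $|g_i|\leq1$. This event has
constant probability and implies $|b_ig_i|\leq1$.

The two candidate signals differ by $\Xi h$, where $h=(h_1,\dots,h_n)^T$
and $\Xi$ is a $2N\times n$ matrix. Let $u_i=O(\sqrt\delta)$ and
$v_i=O(\sqrt\rho)$ be the differences of the two words in slots $2i-3$ and
$2i-2$. Row $2i-3$ of $\Xi$ has $u_i$ in column $1$. Row $2i-2$ has $v_i$
in column $1$ and $b_ig_iu_i$ in column $i$. All other entries are zero.
The binary test fails with probability at least
\[
c\,\E_h\, e^{-\|\Xi h\|^2}=\frac{c}{\det(I+\Xi^\dag\Xi)} .
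\]

By the Cauchy--Binet formula, this determinant is the sum of the squared
moduli of all minors of $\Xi$, including the empty one. A minor of order at
most $N$ contributes $O(\rho\delta^{N-1})$. A minor of order $n$ must use
an odd row, so no $v_i$ enters its expansion, and it contributes
$O(\delta^n)$. The diversity is therefore at most
\[
\max\{1+(N-1)(1-2r),\ n(1-2r)\}.
\]
The two terms equal $d(r)-(1-3r)$ and $d(r)-r$. Both are less than $d(r)$
for $0<r<\frac13$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:explicit}}\label{app:explicit}
The diagonal and block-diagonal shapes below are those of
\cite{EK,EVAK,YB}. Eisenstein polynomials were used for space-time codes in
\cite{SRS}, and the descent is the textbook one for quaternion norm forms.
We take the trace--determinant step from the minimum-distance bound of
\cite{OE}.

\subsection{The codes}
Let $\gamma=2+\imath$. It is a prime of $\mathbb{Z}[\imath]$ with residue
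field $\mathbb{F}_5$. By Eisenstein's criterion, $z^m-\gamma$ is
irreducible over $\mathbb{Q}(\imath)$. Let $\theta_1,\dots,\theta_m$ be its
roots. If a polynomial $F$ over $\mathbb{Z}[\imath]$ has
$F(\theta_1)\neq0$, then $\prod_jF(\theta_j)$ is a nonzero Gaussian
integer, so
\begin{equation}\label{eq:norm}
\prod_{j=1}^m|F(\theta_j)|\geq1 .
\end{equation}
Messages are carried by polynomials of degree less than $m$, with
coefficients in the QAM set $\{a+b\imath:\ a,b=0,\dots,Q-1\}$.

\emph{Non-dynamic code.} Take $m=n$ and one polynomial $f$, and put
$X=\diag(f(\theta_1),\dots,f(\theta_n))$. The source sends the diagonal.
Direct transmission uses the same code with $m=1$.

\emph{Dynamic code.} Take $m=N$ and four polynomials $f_1,\dots,f_4$. Put
$X=\diag(X(\theta_1),\dots,X(\theta_N))$, where
\[
X(\theta)=\begin{bmatrix}f_1+\sqrt2f_2&f_3+\sqrt2f_4\\
\theta(f_3-\sqrt2f_4)&f_1-\sqrt2f_2\end{bmatrix}
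\]
and each $f_j$ is evaluated at $\theta$. In the two slots that involve
$R_i$, the source sends the first column of $X(\theta_{i-1})$ in the first
frame, and the second column in the second frame.

We claim that the difference $Z$ of two distinct codewords satisfies
$|\det Z|\geq1$. For the non-dynamic code this is \eqref{eq:norm}. For the
dynamic code, by linearity and \eqref{eq:norm}, it suffices to show that
\[
f_1^2-2f_2^2=\theta(f_3^2-2f_4^2)
\]
has only the zero solution in the ring $\mathbb{Z}[\imath][\theta]$, where
$\theta=\theta_1$.

Modulo $\theta$ this ring is $\mathbb{F}_5$, in which $2$ is not a square.
So $\theta$ divides $f_1$ and $f_2$. Cancelling one factor $\theta$, the
same argument shows that it divides $f_3$ and $f_4$. We may divide all four
by $\theta$ and repeat. Thus their coefficients in the basis
$1,\theta,\dots,\theta^{N-1}$ are divisible by every power of
$\gamma=\theta^N$, and must be zero.

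\subsection{The error probability}
Each code has $K$ QAM symbols, where $K=n$, $1$ or $4N$, so $M=Q^{2K}$. The
entries of $X$ are $O(Q)$, and we transmit $c_0\sqrt\rho\,X/Q$ with a
constant $c_0$ that meets the power constraint.

Let $G=(H^\dag H)^{1/2}$ for the diagonal codes, and
$G=\diag(H_2,\dots,H_n)$ for the dynamic code. The squared distance between
two received words is then $c_0^2\rho\|GZ\|_F^2/Q^2$. If $X$ has size
$\nu\times\nu$, the arithmetic-geometric mean inequality gives
\begin{align*}
\|Z\|_F^2+\rho\|GZ\|_F^2
&=\operatorname{tr}\bigl(Z^\dag(I+\rho G^\dag G)Z\bigr)\\
&\geq\det(I+\rho G^\dag G)^{1/\nu}=\Delta^{1/K}.
\end{align*}
Since $\|Z\|_F^2=O(Q^2)$, the squared distance is at least
$c(\Delta/M)^{1/K}-C$.

When $\Delta\geq\rho^\epsilon M$, an error therefore requires
$\|w\|^2\geq c\rho^{\epsilon/K}$, which has probability $\rho^{-\infty}$.
This proves \eqref{eq:au}. Finally,
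$P(\Delta<\rho^\epsilon M)\leq\rho^\epsilon\E\phi$. So \eqref{eq:raf},
\eqref{eq:dyn} and the bound for direct transmission give diversity $d(r)$
for the four forwarding strategies.

\subsection{Selection-decode-and-forward}
The source sends the non-dynamic code $x_1,\dots,x_n$. From $|\det Z|\geq1$
we get $\|Z\|_F^2\geq n$, so its words are at squared distance at least
$c\rho M^{-1/n}$. The active relays therefore decode correctly, as in
Theorem~\ref{thm:sdaf}.

For $j=2,\dots,n$, each active relay $R_i$ sends $x_j/(i+j)$ in slot
$n+j-1$. These time-varying weights play the role of the distributed
rotations of \cite{PLY}. The matrix $H^\dag H$ is again diagonal, so
\eqref{eq:au} applies, now with
\[
\Delta=(1+\rho|h_1|^2)\prod_{j=2}^n\bigl(1+\rho|h_1|^2+\rho|\ell_j|^2\bigr),
\]
where $\ell_j=\ell_j(\cD)=\sum_{i\in\cD}h_i/(i+j)$.

Let $k=|\cD|$. Then $\Delta^{(k+1)/n}$ is at least the product of the $k+1$
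smallest of the $n$ factors, and the first factor is the smallest. So for
some $J\subseteq\{2,\dots,n\}$ with $|J|=k$,
\[
\Delta^{(k+1)/n}\geq\rho|h_1|^2\prod_{j\in J}\rho|\ell_j|^2 .
\]
Using this in place of \eqref{eq:dftau}, we obtain \eqref{eq:sdaf} with $W$
replaced by
\[
W'=|h_1|^{-2}\sum_{|\cD|=|J|}\ \prod_{i\notin\cD}|g_i|^{-2}
\prod_{j\in J}|\ell_j(\cD)|^{-2}.
\]
The sum runs over all pairs of subsets of $\{2,\dots,n\}$ of equal size.

Every square submatrix of the Cauchy matrix $(1/(i+j))$ is invertible. So
in each term, $(\ell_j)_{j\in J}$ is a nondegenerate Gaussian vector,
independent of $h_1$ and the $g_i$. Its density is at most a constant times
an i.i.d.\ Gaussian density. Hence $\E (W')^\beta<\infty$ for $0<\beta<1$,
which is all that the proof of Lemma~\ref{lem:moment} uses. \hfill$\Box$

\end{document}
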